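# Curve Visibility Graphs Without Large Bicliques Have Θ(nα(n)) Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** A curve visibility graph records which pairs of $n$ points on a Jordan curve see each other through its interior. Du and McCarty asked whether such a graph has $O_t(n)$ edges when it contains no $K_{t,t}$. The best upper bound was $O_t(n\log n)$, and superlinear examples were known only when sight lines may be pseudolines.

We determine the order of magnitude for every fixed $t\ge2$.

- The answer to the question is negative. There are $K_{2,2}$-free curve visibility graphs with $\Omega(n\alpha(n))$ edges, where $\alpha$ is the inverse-Ackermann function.
- Every $K_{t,t}$-free curve visibility graph has $O(t^4n\alpha(n))$ edges. This holds for pseudolines too, and closes a gap left by Ackerman and Keszegh.

## 1 Introduction

Let $V$ be a set of $n$ points on a Jordan curve. The *curve visibility graph* on $V$ joins two points when the segment between them avoids the exterior of the curve. These graphs are the induced subgraphs of visibility graphs of simple polygons. Replacing the lines through pairs of points by a pseudoline arrangement gives the larger class of *curve pseudo-visibility graphs*. Davies, Krawczyk, McCarty, and Walczak [DKMW] bounded their chromatic number in terms of their clique number.

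We use the following version of Ackermann's function, where a superscript denotes iteration:
$$A_0(a)=a+1,\qquad A_k(a)=A_{k-1}^{(a+1)}(a+1),\qquad \alpha(n)=\min\{k: A_k(0)\ge n\}.$$
This $\alpha$ agrees with the usual versions up to an additive constant.

### 1.1 The Zarankiewicz Problem

The analogous question for degrees and bicliques comes from the survey of Du and McCarty [DM]. We quote it as formulated in [AK, Problem 1].

**Problem 1.1.** Does every $n$-vertex $K_{t,t}$-free curve visibility graph have $O_t(n)$ edges?

Ackerman and Keszegh [AK] proved a linear bound for star-shaped and monotone polygons. They also proved a quasilinear bound when $V$ is the entire vertex set of a polygon. Hunter, Milojević, Sudakov, and Tomon [HMST] revisited the star-shaped and monotone cases and recorded the general question as open. For arbitrary curves, [AK] left the following gaps.

| Sight lines | Lower bound | Upper bound |
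|---|---|---|
| straight | $\Omega(n)$ | $O_t(n\log n)$ |
| pseudolines | $\Omega(n\alpha(n))$ for $t\ge3$ | $O_t(n\log n)$ |

### 1.2 Double Cherries

In an ordered graph we write an edge as $(y,x)$ with $y<x$, and regard it as a 1 in *row* $y$ and *column* $x$. The *double cherry* is the ordered graph
$$y^-<y<y^+<x^-<x<x^+,\qquad\text{with edges } (y^-,x),\ (y^+,x),\ (y,x^-),\ (y,x^+).$$
Two vertices $y<x$ are *linked* if they are adjacent or play the roles of $y$ and $x$ in a double cherry. A *$t$-grid* consists of $t$ rows and $t$ columns such that each of the rows precedes and is linked to each of the columns.

The upper bound needs only one geometric fact.

**Lemma 1.2** ([DKMW, Proposition 3.2]; see [AK])**.** If the vertices of a curve pseudo-visibility graph are ordered along the curve, then linked vertices are adjacent.

### 1.3 New Results

**Theorem 1.3.** For all large $n$ there is a bipartite $K_{2,2}$-free curve visibility graph with $n$ vertices and $\Omega(n\alpha(n))$ edges.

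**Theorem 1.4.** For $t\geq2$, an $n$-vertex ordered graph with no $t$-grid has $O(t^4n\alpha(n))$ edges.

By Lemma 1.2, a $K_{t,t}$-free curve pseudo-visibility graph has no $t$-grid. Both gaps are therefore closed.

**Corollary 1.5.** For every fixed $t\ge2$, the maximum number of edges in an $n$-vertex $K_{t,t}$-free curve visibility graph is $\Theta(n\alpha(n))$. The same is true of curve pseudo-visibility graphs.

An ordered graph that avoids the double cherry has no 3-grid. Deleting $x^+$ from the double cherry leaves an ordered graph for which Walczak proved an $\Omega(n\alpha(n))$ lower bound (see [AK]). So we also obtain a sharp ordered Turán number.

**Corollary 1.6.** The maximum number of edges in an $n$-vertex ordered graph avoiding the double cherry is $\Theta(n\alpha(n))$.

**Sources of the method.** The upper bound takes its main tool from Geneson and Pettie [GP], who build on Fulek [Ful] and on Geneson and Shen [GS]. Each row is given a bar and is cut into pieces along which the bars just above it do not change. The pieces are then charged to endpoints of bars. Geneson and Pettie use this to transform forbidden 0–1 patterns. In their appendix they also show that column contraction can work for a nonlight pattern, and we use a restricted form of contraction as well.

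Our hierarchy of scales descends from Tarjan [Tar] and Hart and Sharir [HS]. The main difficulty is that a row may have many 1s in one contracted interval. Pettie [Pet] met a similar difficulty for doubled Davenport–Schinzel sequences. Sections 4.3 and 4.4 resolve it in our setting.

The lower bound follows the Hart–Sharir recursion. The flattening and shearing are adapted from the Wiernik–Sharir construction for lower envelopes of segments [WS], in Shor's version [Mat, §7.2]. What we add is a way to turn a whole block of the sequence into one vertex while hiding all other pairs.

### 1.4 Organization

Section 2 proves Theorem 1.3. Section 3 develops the counting tools, and Section 4 uses them to prove Theorem 1.4. Section 5 discusses the dependence on $t$.

## 2 A Superlinear Construction

### 2.1 Posts and Beams

Consider finitely many points with distinct abscissas, called *posts*. Think of each as the top of an opaque downward ray. Every post is a *hub*, a *target*, or a *screen*. A hub carries some *beams*, each specified by a bounded open interval of slopes, its *window*.

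Let $p$ be a hub and $q$ a target. Call a post *intermediate* if its abscissa is strictly between theirs.

- A beam at $p$ *sees* $q$ if $q$ is to the right of $p$, the slope of $pq$ is in the window, and every intermediate post is strictly below $pq$.
- It *misses* $q$ if $q$ is to the left of $p$, or the slope is outside the closure of the window, or some intermediate post is strictly above $pq$.

The arrangement is a *scene* if every beam sees or misses every target. Seeing and missing both survive small perturbations. They also survive translations, positive homotheties, and the maps $(\xi,\zeta)\mapsto(\xi,\lambda\xi+\kappa\zeta)$ with $\kappa>0$, if the windows are transformed accordingly.

**Lemma 2.1.** Suppose every hub of a scene has one beam. Then the graph joining each hub to the targets that its beam sees is a curve visibility graph.

*Proof.* Enclose the posts in a large rectangle and let $\rho>0$ be small. Give each post an obstacle: the axis-parallel square of half-side $\rho$ centered at the post, joined to the bottom of the rectangle by a vertical strip of half-width $\rho^2$.

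From the square of a hub, remove the rightward wedge whose apex is the hub and whose slopes form its window. From the square of a target, remove the leftward wedge whose apex is the target and whose slopes form $(-M,M)$. Here $(-M,M)$ contains all windows.

The rectangle minus the obstacles is a simple polygon, and the hubs and targets are among its vertices. Each of them looks only through its wedge, so no two hubs are adjacent and no two targets are adjacent. For small $\rho$, a ray in a wedge does not cross its own obstacle. Every obstacle lies within $2\rho$ of the downward ray of its post, and contains that ray inside the rectangle. Hence a hub and a target are adjacent exactly when the beam sees the target. ∎

### 2.2 The Recursion

Define $W(0,j)=1$ and $W(i,0)=2^i$. For $i,j\ge1$ define
$$W(i,j)=w\cdot W(i-1,w),\qquad\text{where } w=W(i,j-1).$$

**Lemma 2.2.** For all $i,j\ge0$ and $\Lambda\ge1$ there is a scene with $W(i,j)$ hubs and the following properties.

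1. Every hub has $j$ beams. The lower ends $\mu_1<\dots<\mu_j$ of their windows satisfy $\mu_{r+1}-\mu_r\ge\Lambda(\mu_r-\mu_{r-1})$.
2. Every beam sees exactly $i$ targets.
3. Two beams see at most one common target, and none if they have the same hub.
4. The number of targets is at most $1-2^{-i}$ times the number of beams.

*Proof.* We use lexicographic induction on $(i,j)$, for all $\Lambda$ at once. If $i=0$, take one hub with suitable windows. If $j=0$, take $2^i$ hubs with no beams. Neither case has targets. Now let $i,j\ge1$.

**The bottom scene.** Let $\mathcal B$ be a scene for $(i,j-1,\Lambda)$. Its hubs, from left to right, are $p_r=(\xi_r,\zeta_r)$ for $1\le r\le w$, where $w\ge2^i$.

Flatten $\mathcal B$ vertically until all its windows, and all slopes between its posts, lie in $(-1/(8\Lambda),1/(8\Lambda))$. Add a target $q$ to the right of $\mathcal B$, so far along a line of slope $3/4$ that every segment $p_rq$ has slope in $(0.7,0.8)$. Put
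$$d_r=(\xi_{r+1}-\xi_r)-(\zeta_{r+1}-\zeta_r)>0.$$

**The top scene.** Choose $\Lambda'\ge1$ larger than all ratios $d_r/d_{r-1}$, and let $\mathcal U$ be a scene for $(i-1,w,\Lambda')$. Apply the map $(\xi,\zeta)\mapsto(\xi,\xi+\varepsilon\zeta)$ to $\mathcal U$. It sends slope $\nu$ to $1+\varepsilon\nu$, so for small $\varepsilon$ all windows of $\mathcal U$ lie in $(0.9,1.1)$.

**The gadget.** Fix a hub $p$ of $\mathcal U$, with windows $(\mu_r,\mu_r')$ where $\mu_r=1+\varepsilon\nu_r$. Let $\ell_r$ be the line through $p_r$ of slope $\mu_r$. The lines $\ell_r$ and $\ell_{r+1}$ cross at abscissa
$$\chi_r=\frac{d_r+O(\varepsilon)}{\varepsilon(\nu_{r+1}-\nu_r)}.$$
By the choice of $\Lambda'$, for small $\varepsilon$ we have $\chi_1>\dots>\chi_{w-1}$, and all these crossings are to the right of $q$. We fix an $\varepsilon$ that works for every hub of $\mathcal U$.

Each $\ell_r$ is then the lowest of the $w$ lines at some point to the right of $q$. Put a screen on $\ell_r$ at such a point. Put one more screen to the left of $\mathcal B$, higher than all targets of $\mathcal B$ and higher than $q$. Finally, give $p_r$ a *new* beam with window $(1/2,\mu_r')$.

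This is the gadget for $p$. Every post of the gadget to the right of $p_r$ lies on or below $\ell_r$.

**The substitution.** Replace each hub $p$ of $\mathcal U$ by a tiny homothetic copy of its gadget placed at $p$. We determine what each beam sees.

An old beam of a copy of $\mathcal B$ behaves as before on the targets of that copy. It misses $q$, whose slope is too large. It misses every target beyond $q$, because $q$ is strictly above any line in the closure of its window.

The new beam at $p_r$ misses the targets of its own copy of $\mathcal B$, whose slopes are too small, and it sees $q$. It misses the targets of every later gadget, because its window is positive and the leftmost screen of that gadget is higher than those targets.

It remains to consider the new beam and a target $u$ of $\mathcal U$. If the copies are small enough, the new beam treats $u$ as the $r$th beam of $p$ did.

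- If that beam saw $u$, then $p_ru$ has slope in $(\mu_r,\mu_r')$. It passes strictly above the intermediate posts of its own gadget, and above all other intermediate posts by stability.
- If $u$ is to the right of $p$ and $pu$ has slope less than $\mu_r$, then the screen on $\ell_r$ is strictly above $p_ru$.
- Every other reason for missing $u$ persists by stability.

So we have a scene with $w\cdot W(i-1,w)$ hubs. A new beam sees $q$ and $i-1$ targets of $\mathcal U$, which gives (2).

Two new beams in one gadget share only $q$, because beams at one hub of $\mathcal U$ share no target. New beams in different gadgets share at most one target. An old beam shares targets only with old beams of its own copy. This gives (3).

Property (1) holds because the new lower end $1/2$ exceeds the old ones by more than $1/4$, while the old ones differ by less than $1/(4\Lambda)$.

For (4), let $\mathcal U$ have $m$ hubs, so there are $mw$ new beams. The number of targets outside the copies of $\mathcal B$ is at most
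$$(1-2^{-(i-1)})mw+m\le(1-2^{-i})mw.\qquad∎$$

*Proof of Theorem 1.3.* We first show that $W(i,j)\le A_{2i+1}(j)$. For $k\ge1$ we have $A_k(a)\ge2a$ and $A_{k+2}(0)=A_k(A_k(2))\ge2A_k(0)$. This covers the base cases. With $w=W(i,j-1)$, the inductive step is
$$W(i,j)\le wA_{2i-1}(w)\le A_{2i}(w)\le A_{2i}(A_{2i+1}(j-1))\le A_{2i+1}(j).$$
In particular $W(i,1)\le A_{2i+2}(0)$.

Given $n$, let $i$ be largest with $2A_{2i+2}(0)\le n$. Then $\alpha(n)\le2i+6$. The scene for $(i,1)$ has $W=W(i,1)$ hubs with one beam each, at most $W$ targets, and $iW$ seeing pairs.

Place $\lfloor n/(2W)\rfloor$ copies of it side by side, separated by screens higher than all their posts. Add targets on the far left until there are $n$ hubs and targets. Lemma 2.1 gives a bipartite curve visibility graph with at least $in/4$ edges. It is $K_{2,2}$-free by property (3). ∎

## 3 Pieces, Scales, and Chains

From now on $G$ is an ordered graph with no $t$-grid. After adding isolated vertices, its vertex set is $\{0,\dots,N-1\}$, where $N<2n$ is a power of two. Put $k=\alpha(N)$.

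Let $\operatorname{first}(v)$ and $\operatorname{last}(v)$ be the smallest and largest neighbors of $v$. We always find links by the following rule.

> **(L)** Let $(y,x')$ and $(y',x)$ be edges with $y\le y'<x'\le x$. If $\operatorname{first}(x)\le y$ and $x\le\operatorname{last}(y)$, then $y$ and $x$ are linked.

If any of the four weak inequalities is an equality, then $(y,x)$ is an edge. Otherwise we have a double cherry.

### 3.1 Cutting Rows into Pieces

The *bar* of a row in a 0–1 matrix is the interval of columns from its first 1 to its last 1. A *stack* consists of rows $u_1<\dots<u_t$ and $t$ columns such that:

- all $t$ bars contain all $t$ columns;
- row $u_t$ has a 1 in each of the columns;
- each of the columns has a 1 in row $u_1$ or above.

**Lemma 3.1.** A matrix with $r$ nonzero rows, $c$ nonzero columns, and no stack has at most $2t^2r+tc$ ones.

*Proof.* Set aside the top $t-1$ ones of each column. For any other 1 at $(y,x)$, let $U(y,x)$ be the set of the $t-1$ nearest rows above $y$ whose bars contain $x$. These rows exist, and column $x$ has a 1 in or above the highest of them.

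Sweep from left to right, inserting and deleting bars one at a time. Each of the $2r$ events changes the set of $t-1$ nearest bars above for at most $t-1$ active rows. The rows are thus cut into at most $r+2r(t-1)$ pieces on which $U$ is constant. A piece containing $t$ of the remaining 1s gives a stack. The total is therefore at most $(t-1)(2t-1)r+(t-1)c$. ∎

The next bound is known with a different dependence on $t$ [AK].

**Corollary 3.2.** Let $F$ be a set of edges of $G$ that uses $r$ rows and $c$ columns, with all the rows preceding all the columns. Then $|F|\le2t^2r+tc$.

*Proof.* Suppose $F$ has a stack, and let $x$ be one of its columns. Apply (L) to the first edge of $F$ in row $u_i$ and to the edge $(u_t,x)$. This links $u_i$ to $x$, so the stack is a $t$-grid. ∎

### 3.2 A Hierarchy of Scales

A *dyadic interval of height $s$* is a set of vertices $[j2^s,(j+1)2^s)$. Let $d(u,v)$ be the least height of a dyadic interval containing $u$ and $v$. We use two properties without comment.

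- If $u,v<x$ and $d(u,x)>d(v,x)$, then $u<v$.
- If a dyadic interval contains $x$ and $x'$ but not $u$, then $d(u,x)=d(u,x')$.

We arrange the heights themselves as the leaves of a binary tree. The leaves below an internal node $Q$ form an interval $(a_Q,b_Q]$, and those below its left child form $(a_Q,m_Q]$.

**Lemma 3.3.** For all $j,a\ge0$ there is a binary tree with leaves $a+1,\dots,A_j(a)$ such that every root-to-leaf path steps right at most $j$ times, and for each $s$ at most $s+1$ internal nodes have $a_Q=s$.

*Proof.* For $j=0$ the tree is a single leaf. For $j\ge1$, start with the leaf $a+1$ and repeat the following step $a+1$ times. If the current tree ends at leaf $b$, create a new root whose left subtree is the current tree and whose right subtree is the tree for $(j-1,b)$.

The $a+1$ new roots have $a_Q=a$. The right subtrees use pairwise disjoint ranges of larger values of $a_Q$. Both claims follow by induction. ∎

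Fix the tree for $(k,0)$. Its leaves include all heights $1,\dots,\log_2N$. For heights $r<s$, let $Q(r,s)$ be their lowest common ancestor, so that
$$a_Q<r\le m_Q<s\le b_Q\qquad\text{for } Q=Q(r,s).$$
A height $s$ *turns at* $Q$ if $m_Q<s\le b_Q$. Each height turns at no more than $k$ nodes. The ancestors of a leaf have at most $k+1$ different values of $a_Q$.

A *$Q$-slot* is a dyadic interval of height $a_Q$, and a *$Q$-slab* is one of height $m_Q$. At most $(s+1)^2$ nodes have $a_Q\le s$, and $\sum_s(s+1)^42^{-s}$ converges. This gives our basic count.

> **(C)** There are $O(N)$ ways to choose a dyadic interval, of any height $s$, together with one or two nodes satisfying $a_Q\le s$.

For a column $x$, put $\eta(x)=d(\operatorname{first}(x),x)$. Call $x$ *bound at $Q$* if $\eta(x)$ turns at $Q$, and *free at $Q$* if $\eta(x)>b_Q$. A column is bound at no more than $k$ nodes. If $(y,x)$ is an edge and $d(y,x)$ turns at $Q$, then $x$ is bound or free at $Q$. Free columns satisfy the following.

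> **(F)** If $x$ is free at $Q$, and $u<x$ has $d(u,x)\le b_Q$, then $\operatorname{first}(x)<u$.

### 3.3 Chains

A *chain* is a set of edges in one column $x$ such that any two of them, $(y,x)$ and $(z,x)$ with $y<z$, satisfy
$$d(z,x)<\min\{d(y,x),\ d(x,\operatorname{last}(y))\}.$$

**Lemma 3.4.** If one chain is chosen in each column, their total size is $O(t^2kN)$.

*Proof.* The edges of a chain have distinct heights $d(y,x)$. Discard the one of height $\eta(x)$, if there is one. Divide the others into at most $k$ zones according to $Q^*=Q(d(y,x),\eta(x))$.

Cut each zone into blocks of $t+1$ consecutive edges, discarding at most $t$ leftover edges. So far $O(tkN)$ edges have been discarded.

Let a block in column $x$ have rows $z>y_1>\dots>y_t$. Label it $(Q,Q^*,S)$, where $Q=Q(d(z,x),d(y_1,x))$ and $S$ is the $Q$-slot containing $x$. Different blocks in a column have different nodes $Q$. Since $a_{Q^*}\le a_Q$, there are $O(N)$ labels by (C).

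Suppose $t$ columns $x_1<\dots<x_t$ have blocks with the same label. Let $y_1,\dots,y_t$ come from the block of $x_1$, and let $z_j$ be the row $z$ in the block of $x_j$. Then
$$a_Q<d(z_j,x_j)\le m_Q<d(y_i,x_j)\le m_{Q^*}<\eta(x_j),$$
so $\operatorname{first}(x_j)<y_i<z_j<\min S$. The chain condition in column $x_1$ gives $\operatorname{last}(y_i)>\max S$.

Rule (L), applied to $(y_i,x_1)$ and $(z_j,x_j)$, now links $y_i$ to $x_j$ for all $i,j$. This is a $t$-grid. Hence each label has fewer than $t$ blocks, and the blocks contain $O(t^2N)$ edges. ∎

## 4 Proof of Theorem 1.4

### 4.1 Reduction to Final Edges

Let $D$ be the smallest dyadic interval containing an edge $(y,x)$. The edge is *row-final* if $\operatorname{last}(y)\in D$, and *column-final* if $\operatorname{first}(x)\in D$. Reversing the vertex order exchanges these notions and preserves $t$-grids.

Consider the edges that are neither row-final nor column-final. In each column, pick one such edge for each height that occurs. These form a chain, because $d(x,\operatorname{last}(y))>d(y,x)$. So these edges give $O(t^2kN)$ pairs (column, $D$), by Lemma 3.4. By symmetry they give $O(t^2kN)$ pairs (row, $D$). Applying Corollary 3.2 at the midpoint of each $D$ bounds their number by $O(t^4kN)$.

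By symmetry it remains to count the row-final edges. At most $N$ of them have $x=\operatorname{last}(y)$. Let $E^*$ be the set of the others.

For $e=(y,x)\in E^*$, the height $\sigma(y):=d(y,\operatorname{last}(y))=d(y,x)$ depends only on the row. Both $x$ and $\operatorname{last}(y)$ lie in the right half of $D$, so we may define
$$Q_e=Q\big(d(x,\operatorname{last}(y)),\,\sigma(y)\big),\qquad S_e=\text{the $Q_e$-slot containing } x.$$
Note that
$$y<\min S_e\le\max S_e<\operatorname{last}(y).$$
Every edge from $y$ into $S_e$ belongs to $E^*$ and has the same node and slot as $e$. We call this set of edges the *cluster* of $e$.

### 4.2 Counting Clusters

**Lemma 4.1.** There are $O(t^2kN)$ clusters.

*Proof.* For a node $Q$ and a $Q$-slab $J$, consider the edges $e=(y,x)\in E^*$ with $Q_e=Q$ and $x\in J$. Their rows precede $J$, have $\operatorname{last}(y)\in J$, and have $\sigma(y)$ turning at $Q$. Each row therefore occurs for at most $k$ pairs $(Q,J)$.

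**Case: columns bound at $Q$.** Each column occurs in this role for at most $k$ pairs $(Q,J)$. Corollary 3.2 bounds the total number of these edges by $O(t^2kN)$.

**Case: columns free at $Q$.** Contract each $Q$-slot of $J$ to a single column. This produces a matrix with a 1 for each cluster that contains a free column. Delete the first and last 1 of every row.

Suppose the remaining matrix has a stack with rows $u_1<\dots<u_t$. In each of its $t$ slots choose a free neighbor $x$ of $u_t$. Every $u_i$ has a neighbor in an earlier slot of $J$ and a neighbor in a later slot. Also $\operatorname{first}(x)<u_i$ by (F). Rule (L) then gives a $t$-grid, which is impossible.

So Lemma 3.1 applies. Over all pairs $(Q,J)$ there are at most $kN$ rows and, by (C), $O(N)$ slots. The bound follows. ∎

### 4.3 Unguarded Edges

A *guard* of $e=(y,x)\in E^*$ is a neighbor $z$ of $x$ with
$$y<z<\min S_e\quad\text{and}\quad\operatorname{last}(z)>\max S_e.$$
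The edge is *guarded* if it has at least $t$ guards.

**Lemma 4.2.** There are $O(t^4kN)$ unguarded edges in $E^*$.

*Proof.* In each column $x$, scan the unguarded edges by increasing row. An edge $(z,x)$ *follows* an earlier leader $e$ if $z\notin S_e$ and $\operatorname{last}(z)\in S_e$. An edge that follows no earlier leader becomes a *leader*.

Let $e=(y,x)$ be a leader. The row of any later leader either lies in $S_e$ or is a guard of $e$. Hence, from the $t$th next leader onward, all leaders have their rows $z$ in $S_e$. For these,
$$d(z,x)\le a_{Q_e}<\min\{d(y,x),\,d(x,\operatorname{last}(y))\}.$$
Taking every $t$th leader thus gives a chain. By Lemma 3.4 there are $O(t^3kN)$ leaders.

Assign each follower to the slot $S_e$ of one leader that it follows. The followers assigned to a dyadic interval $S$ have their rows before $S$ and their columns in $S$, so Corollary 3.2 applies. The number of pairs (column, $S$) is at most the number of leaders.

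Now suppose $(z,x)$ is assigned to $S_e$, where $e=(y,x)$. Then
$$a_{Q_e}<d(z,x)=\sigma(z)\le d(y,x)\le b_{Q_e},$$
so $Q_e$ is an ancestor of the leaf $\sigma(z)$. This leaves at most $k+1$ possible heights for $S_e$. Since $S_e$ contains $\operatorname{last}(z)$, there are at most $(k+1)N$ pairs (row, $S$). The number of followers is therefore $O(t^4kN)$. ∎

### 4.4 Guarded Edges

Let $F$ be the set of guarded edges, and fix $t$ guards for each of them. Put $T=5t^2$. We mark $O(t^4kN)$ edges of $F$ in four rounds, and then show that at most a quarter of $F$ is unmarked. Each round considers only edges not yet marked.

**Round 1.** Mark the first $T$ edges of $F$ in each cluster. By Lemma 4.1 this marks $O(t^4kN)$ edges.

For any other edge $e=(y,x)\in F$, its *predecessors* are the columns of the $T$ edges of $F$, marked or not, that immediately precede it in its cluster. Define:

- $v_e$, the smallest predecessor;
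- $I_e$, the smallest dyadic interval containing $v_e$ and $x$;
- $R_e=Q(d(v_e,x),\sigma(y))$;
- $J_e$, the $R_e$-slab containing $x$.

Both $R_e$ and $Q_e$ are ancestors of $\sigma(y)$, and $d(v_e,x)\le a_{Q_e}$. Hence $Q_e$ lies in the right subtree of $R_e$, and
$$I_e\subseteq J_e\subseteq S_e.$$
In particular, $y$ precedes $J_e$ and $\operatorname{last}(y)$ lies beyond it.

**Round 2.** Mark $e$ if fewer than $t$ of its predecessors are free at $R_e$.

To count these edges, fix a node $R$ and an $R$-slab $J$. Take the edges whose row precedes $J$ and whose column lies in $J$ and is bound at $R$. Let $B$ consist of those in rows having at least $4t^2$ such edges.

If $B$ uses $c$ columns, Corollary 3.2 gives $|B|\le|B|/2+tc$. All the sets $B$ together therefore contain at most $2tkN$ edges.

An edge marked in this round has at least $T-t\ge4t^2$ predecessors in $J_e$ that are bound at $R_e$. The edges from its row to these predecessors lie in one of the sets $B$. Each edge supplies a predecessor to at most $T$ edges, so the round marks $O(t^3kN)$ edges.

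**Round 3.** Take the edges $e=(y,x)$ for which $x$ is free at $R_e$, and divide them into classes according to $(I_e,R_e)$. By (C) there are $O(N)$ classes. Mark all edges in the first $t$ rows of each class.

A row has at most $T$ edges in a class, because $v_e$ is in the left half of $I_e$ and $x$ is in the right half. So this round marks $O(t^3N)$ edges.

Let $(z,x)$ be an unmarked edge of the class $(I,R)$, and let $u$ be one of the first $t$ rows of that class. Then $u<z<\min I$. The row $u$ has a neighbor in the left half of $I$, and $\operatorname{last}(u)>\max I$. Also $\operatorname{first}(x)<u$ by (F). Rule (L) links $u$ to $x$. Hence the unmarked edges of a class use fewer than $t$ columns.

Now divide all unmarked edges into *groups* according to the pair $(x,R_e)$. At most $kN$ groups have $x$ bound at $R_e$. By the preceding paragraph, $O(tN)$ groups have $x$ free at $R_e$. The edges of a group share one slab $J_e$.

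**Round 4.** Order each group by rows. Call $e'$ a *mate* of $e$ if it is later in the same group and $v_{e'}<v_e$. Simultaneously mark all edges with fewer than $t$ mates.

Fix an edge $e'=(z,x)$ of a group. Suppose an earlier edge $e=(y,x)$ of the group has $v_e\le v_{e'}$. Let $p$ be a predecessor of $e'$ that is free at $R_{e'}$. Then
$$\operatorname{first}(p)<y<z<v_e\le p<\operatorname{last}(y),$$
so (L) links $y$ to $p$. By Round 2 there are at least $t$ choices of $p$. Hence there are fewer than $t$ such edges $e$.

Suppose this round marks $w$ edges of one group. In each pair of them, either the later edge is a mate of the earlier one, or the pair is of the kind just counted. Thus $\binom w2\le2(t-1)w$, and $w\le4t$. The round marks $O(t^2kN)$ edges.

**The unmarked edges.** Let $e=(y,x)$ be unmarked. Choose $t$ of its mates $e_i=(z_i,x)$, with $z_1<\dots<z_t$. Each predecessor $p$ of $e$ gives an edge $(y,p)\in F$ with slot $S_e$ and with $t$ fixed guards.

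**Case: some fixed guard $z$ of $(y,p)$ has $z\ge z_t$.** Since $z$ precedes $S_e$ and $v_{e_i}\in J_e\subseteq S_e$, for every $i$ we have
$$\operatorname{first}(p)\le y<z_i\le z<v_{e_i}<p<x\le\operatorname{last}(z_i).$$
Rule (L), applied to $(z_i,v_{e_i})$ and $(z,p)$, links $p$ to all of $z_1,\dots,z_t$. This case therefore occurs for at most $t-1$ predecessors.

**Case: every fixed guard $z$ of $(y,p)$ has $z<z_t$.** Since $z_t$ precedes $J_e$ and $p\in J_e$, we have
$$\operatorname{first}(x)\le y<z<z_t<p<x<\operatorname{last}(z).$$
Rule (L), applied to $(z,p)$ and $(z_t,x)$, links $x$ to all $t$ fixed guards of $(y,p)$. For a given edge $(y,p)\in F$, this case therefore occurs for at most $t-1$ columns $x$.

Count the pairs $(e,p)$ in the second case. If $F'$ is the set of unmarked edges, we obtain
$$(T-t+1)\,|F'|\le(t-1)\,|F|.$$
Hence $|F'|\le|F|/4$, and so $|F|=O(t^4kN)$.

Together with Section 4.1 and Lemma 4.2, this bounds the number of edges of $G$ by $O(t^4kN)=O(t^4n\alpha(n))$. ∎

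## 5 Conclusion

For fixed $t$, the Zarankiewicz problem has the answer $\Theta(n\alpha(n))$ for both straight and pseudoline visibility on a curve. The polygons of Section 2 have many vertices that do not belong to the graph. The lower bound therefore does not apply to the variant in which every vertex of the polygon is counted.

The dependence on $t$ remains to be determined. It is at least linear. In the scenes used for Theorem 1.3, all windows lie in $(1/2,1.1)$. Replace each hub by $t-1$ nearby copies on a horizontal line, and each target by $t-1$ nearby copies on a line of slope 2. Copies of one post do not obstruct each other, so the graph becomes the $(t-1)$-fold blow-up of a $K_{2,2}$-free graph. This blow-up is $K_{t,t}$-free and has $\Omega(tn\,\alpha(n/t))$ edges. We do not know whether the factor $t^4$ in Theorem 1.4 can be reduced to $t$.
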